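\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Possible speeds of biased random walk]{The possible speeds of biased random walk in translation invariant percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed of biased random walk on an infinite percolation cluster in $\Z^2$ depends on the bias $\beta>1$. For supercritical i.i.d.\ percolation it is positive when $\beta$ is small and zero when $\beta$ is large, and Deijfen and H\"aggstr\"om gave a translation invariant example in which the two phases come in the reverse order. We determine all functions that can occur. A function $v$ on $(1,\infty)$ is the almost sure speed in some translation invariant percolation process if and only if it is a pointwise limit of continuous functions and $0\le v(\beta)\le(\beta-1)/(\beta+1)$. In particular, the sets of biases with positive speed are exactly the $F_\sigma$ sets. The process can always be taken to be a factor of i.i.d.\ with finite energy and with all the symmetries of the lattice.
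\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dependence of the speed of a random walk on its bias, when the walk moves in a stationary random subgraph of the square lattice $\Z^2$. By a percolation process we mean a probability measure $\Psi$ on $\{\mathrm{open},\mathrm{closed}\}^E$, where $E$ is the edge set of the lattice. Given a configuration and a number $\beta>1$, the biased random walk $Z_t=(X_t,Y_t)$, $t=0,1,2,\ldots$, moves at each step along one of the open edges at its current position. The edge to the right, if open, has weight $\beta$, the other open edges have weight $1$, and the choice is made in proportion to the weights. At an isolated vertex the walk does not move. Its speed is the limit of $X_t/t$, when this exists.

For supercritical i.i.d.\ percolation, \citet{BD} predicted a single transition, from positive speed at small bias to zero speed at large bias. The two phases were established by \citet{BGP} and \citet{S}, and \citet{FH} proved that the transition is sharp, for the closely related form of the bias used by Sznitman. A dependent model on the ladder has the same phase diagram \citep{AH}, with a speed that is continuous in the bias \citep{GMM}. On random spanning trees of the ladder the speed is continuous and unimodal \citep{GK}. Translation invariance alone does not force this picture. For each $\gamma>1$, \citet{DH} built a translation invariant process with speed $0$ for $\beta<\gamma$ and speed $\frac{\beta-1}{\beta+1}$ for $\beta>\gamma$. They left the case $\beta=\gamma$ open, suggesting that either value should be attainable. To our knowledge their theorem has not been extended since. It raises the question of what restrictions translation invariance does place on the speed, and we give a complete answer.

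Let $\Pb_{\Psi,\beta}$ govern the configuration together with the walk started at the origin, and let $\{0\leftrightarrow\infty\}$ be the event that the open cluster of the origin is infinite. We say that $\Psi$ has \emph{speed function} $v:(1,\infty)\to\R$ if $\Psi(0\leftrightarrow\infty)>0$ and, for every $\beta>1$,
\[
\lim_{t\to\infty}\frac{X_t}{t}=v(\beta)\qquad \Pb_{\Psi,\beta}\text{-a.s.\ on }\{0\leftrightarrow\infty\}.
\]
A function is of \emph{Baire class one} if it is the pointwise limit of a sequence of continuous functions. A percolation process is a \emph{factor of i.i.d.}\ if it is obtained from i.i.d.\ vertex labels and independent i.i.d.\ edge labels by a measurable map that commutes with all automorphisms of the lattice. It has \emph{finite energy} if the conditional probability that an edge is open, given all other edges, lies a.s.\ in $(0,1)$.

\begin{theorem}\label{th:main}
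A function $v:(1,\infty)\to\R$ is the speed function of a translation invariant percolation process on $\Z^2$ if and only if it is of Baire class one and
\begin{equation}\label{eq:bounds}
0\le v(\beta)\le\frac{\beta-1}{\beta+1}\qquad\text{for all }\beta>1.
\end{equation}
For any such $v$, any $p\in(0,1)$ and any $\delta>0$, the process can be chosen so that
\begin{enumerate}[\rm(a)]
\item it is a factor of i.i.d., and hence mixing and invariant under all translations, rotations and reflections of the lattice;
\item it has finite energy, and a.s.\ exactly one infinite cluster;
\item it can be coupled with i.i.d.\ percolation with parameter $p$ so that, at each edge, the two disagree with probability at most $\delta$.
\end{enumerate}
\end{theorem}

The theorem of Deijfen and H\"aggstr\"om follows by taking $v$ with a single jump at $\gamma$, and the speed at $\gamma$ can now be given any value in $[0,\frac{\gamma-1}{\gamma+1}]$. We also obtain the possible phase diagrams. Recall that an $F_\sigma$ set is a countable union of closed sets.

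\begin{cor}\label{cor:sets}
Let $B\subset(1,\infty)$.
\begin{enumerate}[\rm(a)]
\item Some translation invariant percolation process has a speed function that is positive on $B$ and zero off $B$ if and only if $B$ is an $F_\sigma$ set.
\item Some translation invariant percolation process has speed $\frac{\beta-1}{\beta+1}$ on $B$ and zero off $B$ if and only if both $B$ and its complement are $F_\sigma$ sets.
\end{enumerate}
\end{cor}

For instance, the speed can be positive precisely when $\beta$ is rational, but not precisely when $\beta$ is irrational. The finite energy in Theorem \ref{th:main} cannot in general be made uniform:

\begin{prop}\label{prop:uniform}
Suppose that, for some $\eps>0$ and every edge, the conditional probability that the edge is open given all other edges lies a.s.\ in $[\eps,1-\eps]$. Then $X_t/t\to0$ a.s.\ for every $\beta>\eps^{-3}$.
\end{prop}

Deijfen and H\"aggstr\"om slow the walk down with deep traps that it rarely enters. We use a different mechanism: a finite network which, in effect, measures $\beta$ and sends the walk into a lane that has the desired speed at that $\beta$. The idea that the bias can decide which part of a graph the walk sees, and so make the speed non-monotone, appears for trees in \citet{LPP}. From \citet{DH} we take the idea of leading the walk to infinity through structures of increasing order. Superimposed grids in which the coarsest takes precedence, and random flips with decaying probabilities as a source of finite energy, are both used by \citet{HM}. The upper bound in (\ref{eq:bounds}) follows from a theorem of \citet{V}.

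The plan is as follows. Section \ref{sect:periodic} builds the finite networks, with which periodic graphs can approximate any continuous speed allowed by (\ref{eq:bounds}). In Section \ref{sect:main} they are assembled into a percolation process. Section \ref{sect:route} finds the speed along certain routes to infinity in this process, and Section \ref{sect:sufficiency} shows that the walk eventually follows such a route, which gives the existence part of Theorem \ref{th:main}. Section \ref{sect:necessity} contains the converse and the proofs of Corollary \ref{cor:sets} and Proposition \ref{prop:uniform}.

\section{A periodic construction}\label{sect:periodic}

We first fix the electrical notation; the standard facts used here are in \citet[Chapter 2]{LP}. Write $x(z)$ for the first coordinate of a vertex $z$, and $x(e)$ for the larger first coordinate of the endpoints of an edge $e$. The walk is the network walk with conductances $c(e)=\beta^{x(e)}$ on the open edges. The total conductance $\pi(z)$ at a non-isolated vertex lies between $\beta^{x(z)}$ and $(\beta+3)\beta^{x(z)}$. By reversibility, $\Pf_z[Z_t=z']\le\pi(z')/\pi(z)$, so that $\Pf_z[X_t-X_0\le-\eps t]\le(2t+1)^2(\beta+3)\beta^{-\eps t}$ for $\eps>0$. By Borel--Cantelli, in every configuration and from every starting point,
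\begin{equation}\label{eq:nonneg}
\liminf_{t\to\infty}X_t/t\ge0\quad\text{a.s.}
\end{equation}

Consider a finite connected graph with a target vertex $z^*$, and let $\sigma$ be the hitting time of $z^*$. Let $g(z,z')$ be the voltage at $z'$ when a unit current flows from $z$ to $z^*$ and $z^*$ has voltage $0$. This flow is at most $1$ on each edge, and with $R$ denoting effective resistance,
\begin{equation}\label{eq:green}
g(z,z')=g(z',z)\le\min\{R(z,z^*),R(z',z^*)\}.
\end{equation}
The walk from $z$ makes on average $\pi(z')g(z,z')$ visits to $z'$ before time $\sigma$. Hence
\begin{equation}\label{eq:hitting}
\E_z[\sigma]=\sum_{z'}\pi(z')g(z,z')=\sum_{e=\{z',z''\}}c(e)\bigl(g(z,z')+g(z,z'')\bigr).
\end{equation}
The \emph{mass} of a graph is twice the sum of its conductances. If a further graph of mass $M$ is attached at $z$ only, it carries no current, and (\ref{eq:hitting}) shows that
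\begin{equation}\label{eq:attach}
\E_z[\sigma]\ \text{ increases by }\ M\,R(z,z^*).
\end{equation}

A \emph{gadget} of half-width $\ell\ge1$ is a finite connected subgraph $\Gamma$ of $\Z^2$ such that
\begin{itemize}
\item $\Gamma$ is symmetric in both coordinate axes;
\item $\Gamma$ contains the two \emph{terminals} $(\pm\ell,0)$, and its other vertices have $|x|<\ell$;
\item from each vertex, some path in $\Gamma$ leads to the right terminal without ever stepping left.
\end{itemize}
Let $t_\Gamma$ be the expected time for the walk on $\Gamma$ to get from the left terminal to the right one. Let $R_\Gamma$ be the effective resistance between them and $\mu_\Gamma$ the mass of $\Gamma$. The \emph{slowness} of $\Gamma$ is
\begin{equation}\label{eq:slowness}
f_\Gamma(\beta)=\frac1{2\ell}\left(t_\Gamma+R_\Gamma\,\frac{\mu_\Gamma}{\beta^{2\ell}-1}\right).
\end{equation}
In a periodic chain of copies of $\Gamma$ joined at their terminals, the copies to the left of $\Gamma$ have total mass $\mu_\Gamma/(\beta^{2\ell}-1)$. So $f_\Gamma$ is the mean time per unit distance in this chain.

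\begin{prop}\label{prop:gadget}
Let $I\subset(1,\infty)$ be a compact interval, let $f:I\to\R$ be continuous with $f(\beta)\ge\frac{\beta+1}{\beta-1}$, and let $\eps>0$. Then some gadget $\Gamma$ satisfies $|f_\Gamma-f|<\eps$ on $I$.
\end{prop}

The gadget is made from an infinite tree, the \emph{selector}. Its parameters are numbers $1<b_0<b_1<\dots<b_J$ and an integer $n\ge1$. Put $h_j=\lceil nb_j^n\rceil>n$, and define junctions $a_1,\ldots,a_J$ by
\[
a_1=(2,n+1),\qquad a_{j+1}=a_j+(n+1,h_j).
\]
Join the origin to $a_1$ by one step right, $n+1$ steps up and one step right. For $j<J$, join $a_j$ to $a_{j+1}$ by $n$ steps right, $h_j$ steps up and one step right. From each $a_j$ draw \emph{lane $j$}, which goes $n$ steps down and then to the right forever. Finally add the mirror image of all this in the $x$-axis. Since $h_j>n$, the lanes do not run into other parts of the picture, and the result is a tree. Send a unit current from the origin to infinity, and let $w_j(\beta)$ be the total current in lane $j$ and its mirror image. Thus $\sum_jw_j=1$.

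The first of two lemmas says that the current finds a lane whose index matches the bias.

\begin{lemma}\label{lem:selector}
Fix $b_0,\ldots,b_J$ and $i\in\{1,\ldots,J\}$. As $n\to\infty$,
\[
\sum_{j:\,|j-i|\ge2}w_j(\beta)\to0\qquad\text{uniformly in }\beta\in[b_{i-1},b_i].
\]
\end{lemma}

Now take $N\ge1$ and numbers $\rho_1,\ldots,\rho_J\in[0,n-1]$. Cut the selector at the column $\ell=x(a_J)+1+N$, add the reflection of the finite part in that column, and translate so that the column becomes the $y$-axis. In the region $|x|\le N$ we see $2J$ straight lanes. At each vertex of the upper copy of lane $j$ with $|x|<N$, attach a \emph{tooth}, namely a path going straight up with
\[
\lfloor\rho_j(|x|+1)\rfloor-\lfloor\rho_j|x|\rfloor
\]
edges. Do the same symmetrically below the $x$-axis. A tooth has at most $n$ edges, so it does not reach the next lane. The resulting graph $\Gamma(N)$ is a gadget; see Figure \ref{fig:gadget}. The second lemma gives its slowness.

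\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\draw (-17,0)--(-16,0)--(-16,3)--(-13,3)--(-13,6)--(-10,6)--(-10,10)--(-9,10)--(-9,8)--(0,8);
\draw (-15,3)--(-15,1)--(0,1);
\draw (-12,6)--(-12,4)--(0,4);
\fill (-17,0) circle (0.22);
\foreach \x in {2,6} {\draw (\x,1)--(\x,2);}
\foreach \x in {0,...,7} {\draw (\x,4)--(\x,5);}
\foreach \x in {1,3,5,7} {\draw (\x,8)--(\x,9);}
\end{scope}}
\node[above] at (-15,3) {$a_1$};
\node[above] at (-12,6) {$a_2$};
\node[above] at (-9,10) {$a_3$};
\end{tikzpicture}
\caption{Sketch of the upper half of a gadget with $J=3$.}\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:lanes}
As $N\to\infty$ with all other parameters fixed,
\[
f_{\Gamma(N)}(\beta)\to\frac{\beta+1+2\sum_jw_j(\beta)\rho_j}{\beta-1}\qquad\text{uniformly in }\beta\in[b_0,b_J].
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:selector}]
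Let $q_j$ be the fraction of the current arriving at $a_j$ that enters lane $j$, so that $w_j=q_j\prod_{s<j}(1-q_s)$. Let $j<J$, and measure resistances in units of $\beta^{-x(a_j)}$. Lane $j$ has resistance $n+(\beta-1)^{-1}$. The resistance from $a_j$ to infinity by way of $a_{j+1}$ is
\[
\sum_{s=1}^{n+1}\beta^{-s}+h_j\beta^{-n}+\beta^{-n-1}R',
\]
where $0\le R'\le n+(\beta-1)^{-1}$ because lane $j+1$ is available at $a_{j+1}$. This equals $n(b_j/\beta)^n+O(1)$, uniformly in $n$ and in $\beta\ge b_0$. By the parallel law,
\[
q_j=\frac{(b_j/\beta)^n}{1+(b_j/\beta)^n}+O(1/n).
\]
Thus, uniformly on $[b_{i-1},b_i]$, we have $w_j\le q_j\to0$ for $j\le i-2$, and $w_j\le1-q_{i+1}\to0$ for $j\ge i+2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lanes}]
Error terms in this proof are uniform in $N$ and in $\beta\in[b_0,b_J]$. Send a unit current from the left terminal to the right one, which is held at voltage $0$. Let $w_j^N/2$ be the current in each copy of lane $j$. A vertex with $x\ge N$ is joined to the right terminal by a bounded number of edges of resistance at most $\beta^{-N}$, so its voltage is $O(\beta^{-N})$. By Ohm's law, the voltage on lane $j$ at $x\in[-N,N]$, and on the tooth attached there, is
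\begin{equation}\label{eq:lanevoltage}
\frac{w_j^N}2\cdot\frac{\beta^{-x}}{\beta-1}+O(\beta^{-N}).
\end{equation}

To compare $w_j^N$ with $w_j$, multiply all resistances and voltages by $\beta^{-N}$. The part of the gadget with $x\le-N$ then becomes a network that does not depend on $N$. Attach a resistor of size $(\beta-1)^{-1}$ to each of its $2J$ right ends. By (\ref{eq:lanevoltage}) at $x=-N$, the currents $w_j^N/2$ arise when a unit current enters at the terminal and the far ends of these resistors are held at certain voltages of size $O(\beta^{-2N})$. If they are held at $0$, the currents are $w_j/2$. Superposition and the maximum principle give $w_j^N=w_j+O(\beta^{-2N})$.

We return to the original units and use (\ref{eq:hitting}). By (\ref{eq:lanevoltage}), an edge of lane $j$ from $x-1$ to $x$, and an edge of the tooth at $x$, contribute
\[
\frac{w_j^N}2\cdot\frac{\beta+1}{\beta-1}+O(\beta^{x-N})
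\qquad\text{and}\qquad
\frac{w_j^N}2\cdot\frac{2}{\beta-1}+O(\beta^{x-N}),
\]
respectively. In $|x|\le N$, each copy of lane $j$ has $2N$ horizontal edges and $2N\rho_j+O(1)$ tooth edges, and the errors sum to $O(1)$. Only boundedly many edges remain. Those on the right have conductance $O(\beta^N)$ and voltage $O(\beta^{-N})$. Those on the left have conductance $O(\beta^{-N})$ and voltage at most $R_{\Gamma(N)}=O(\beta^N)$. Therefore
\[
t_{\Gamma(N)}=2N\sum_jw_j\,\frac{\beta+1+2\rho_j}{\beta-1}+O(1).
\]
Since $\mu_{\Gamma(N)}=O(\beta^N)$ and $\ell=N+O(1)$, the second term in the bracket in (\ref{eq:slowness}) is $O(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gadget}]
Write $f(\beta)=(\beta+1+2\rho(\beta))/(\beta-1)$, where $\rho$ is continuous and nonnegative. Given $\eps'>0$, choose a partition $b_0<\dots<b_J$ of $I$ so fine that $|\rho(b_j)-\rho(\beta)|<\eps'$ whenever $\beta\in[b_{i-1},b_i]$ and $|j-i|\le1$. Put $\rho_j=\rho(b_j)$. By Lemma \ref{lem:selector}, we can fix $n\ge1+\max\rho$ with $|\sum_jw_j\rho_j-\rho|<2\eps'$ on $I$. If $\eps'$ is small enough, Lemma \ref{lem:lanes} shows that $\Gamma(N)$ has the required property for large $N$.
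\end{proof}

\section{The main construction}\label{sect:main}

From here until the end of Section \ref{sect:sufficiency}, fix $v$, $p$ and $\delta$ as in Theorem \ref{th:main}. We first choose gadgets $\Gamma_k$, of half-width $\ell_k$, such that
\begin{equation}\label{eq:gadgets}
\Gamma_k\subset[-k,k]^2\qquad\text{and}\qquad\lim_{k\to\infty}f_{\Gamma_k}(\beta)=1/v(\beta)\quad\text{for all }\beta>1,
\end{equation}
where $1/0=\infty$. Take continuous functions $v_n\to v$. Replacing $v_n$ by the function $\min\{\max\{v_n,\frac1n\},\frac{\beta-1}{\beta+1}\}$, we may assume that $0<v_n\le\frac{\beta-1}{\beta+1}$. Proposition \ref{prop:gadget} gives a gadget $\Gamma^{(n)}$ whose slowness is within $1/n$ of $1/v_n$ on $[1+1/n,n+2]$. Let $\Gamma^{(0)}$ be a straight path of two edges. Let $\Gamma_k=\Gamma^{(n)}$ for the largest $n\le k$ such that $\Gamma^{(n)}\subset[-k,k]^2$. This $n$ tends to infinity with $k$, so (\ref{eq:gadgets}) holds.

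The construction has three steps. We define a pattern of open edges on each scale, superimpose the patterns at random positions, and then identify the routes along which the walk will escape.

\subsection{Roads, ramps and feeders}

The scales are
\[
r_k=k^k,\qquad H_k=2^{k^2},\qquad L_k=2^{k^2+k}.
\]
Thus $L_k=2^kH_k$ and $H_{k+1}=2^{k+1}L_k$. Patterns are defined for $k\ge10$, where $100k\le r_k$ and $100r_{k+1}\le H_{k-1}$.

Suppose that a \emph{centre} $u_k=(u_k',u_k'')\in\Z^2$ is given for each $k$. The \emph{$k$-lines} are the vertical lines with $x\in u_k'+H_k\Z$ and the horizontal lines with $y\in u_k''+H_k\Z$. Those with $x\in u_k'+L_k\Z$ or $y\in u_k''+L_k\Z$, respectively, are the \emph{main} $k$-lines. The \emph{zone} $D_k$ is a union of horizontal and vertical strips. There is a narrow strip of all vertices within distance $2r_k$ of each $k$-line, and a wide strip of all vertices within distance $H_k$ of each main $k$-line.

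For a vertex, let $\xi$ be its distance to the nearest vertical main $k$-line, and let $\eta$ be its distance to the nearest horizontal $k$-line. The \emph{horizontal system of order $k$} is the union of the following three sets of edges; see Figure \ref{fig:ramp}.

\smallskip
\emph{Roads.} Divide each horizontal $k$-line into segments of length $2\ell_k$ with midpoints at $x\in u_k'+2\ell_k\Z$. Replace a segment by a translate of $\Gamma_k$ if its midpoint is at distance more than $3r_k$ from all vertical $(k-1)$-lines, all vertical $k$-lines and all vertical strips of $D_{k+1}$. Leave the other segments straight.

\smallskip
\emph{Ramps.} Around each crossing of a horizontal $k$-line with a vertical main $k$-line, draw one ramp in each of the four quadrants. In the coordinates $(\xi,\eta)$, a ramp consists of a vertical \emph{stalk} from $(r_k,0)$ to $(r_k,r_k)$, followed by the \emph{staircase}
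\[
(r_k,r_k),\ (r_k+1,r_k),\ (r_k+1,r_k+1),\ (r_k+2,r_k+1),\ \ldots,\ (H_k/2,H_k/2).
\]

\emph{Feeders.} On each horizontal $(k-1)$-line that is not contained in $D_k$, take all horizontal edges whose two endpoints satisfy $\xi\ge\eta$. Such a line is thus interrupted between the two ramps on either side of a vertical main $k$-line.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.24]
\draw (-18,0)--(18,0);
\draw (0,-4)--(0,12);
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\draw (2,-2)--(2,2);
\foreach \i in {2,...,11} {\draw (\i,\i)--++(1,0)--++(0,1);}
\foreach \i in {2,3} {\draw (\i,-\i)--++(1,0)--++(0,-1);}
\foreach \i in {5,9} {\draw (\i,\i)--(18,\i);}
\end{scope}}
\draw[ultra thick] (-18,9)--(-9,9);
\foreach \i in {2,...,8} {\draw[ultra thick] (-\i,\i)--++(-1,0)--++(0,1);}
\draw[ultra thick,->] (-2,2)--(-2,0)--(18,0);
\node[right] at (18,0) {\small road};
\node[right] at (18,5) {\small feeder};
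\node[right] at (18,9) {\small feeder};
\node[above] at (0,12) {\small main line};
\end{tikzpicture}
\caption{Ramps inside a wide vertical strip, with the gadgets omitted. The thick path is part of a route.}\label{fig:ramp}
\end{figure}

\smallskip
The \emph{vertical system of order $k$} is defined in the same way with the two coordinates interchanged. The \emph{pattern} $\Phi_k=\Phi_k(u_{k-1},u_k,u_{k+1})$ is the union of the two systems. Because gadgets are symmetric, applying a lattice automorphism to the three centres applies the same automorphism to $\Phi_k$ and to $D_k$.

\subsection{Superimposing the patterns}\label{sect:superimpose}

Let $A_k(z)$, for $k\ge1$ and $z\in\Z^2$, and $V(e)$, for $e\in E$, be independent and uniform on $[0,1]$. Each edge $e$ chooses its own centres: $u_k(e)$ is the vertex with the largest label $A_k$ among those within $\ell^\infty$-distance $L_{k+3}^2$ of an endpoint of $e$. This vertex is uniform in a rectangle with sides longer than $L_k$. Hence
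\begin{equation}\label{eq:residue}
\Pf\bigl[u_k'(e)\equiv s\ (\mathrm{mod}\ L_k)\bigr]\le2/L_k\qquad\text{for every }s\in\Z,
\end{equation}
and the same holds for $u_k''(e)$.

Fix $k_0\ge10$. The \emph{order} of $e$ is the largest $k\ge k_0$ such that $e$ has an endpoint in the zone $D_k$ with centre $u_k(e)$; it is $0$ if there is no such $k$. By (\ref{eq:residue}), a given $k$ has this property with probability $O(r_k/H_k+H_k/L_k)$, which is summable. So all orders are a.s.\ finite, and we can take $k_0$ so large that an edge has nonzero order with probability at most $\delta$.

Put $\eps_k=L_{k+3}^{-3}$, and define a configuration $\omega$ by the following rules.
\begin{itemize}
\item An edge $e$ of order $0$ is open if and only if $V(e)<p$.
\item An edge $e$ of order $k\ge k_0$ with $V(e)\ge\eps_k$ is open if and only if it belongs to $\Phi_k(u_{k-1}(e),u_k(e),u_{k+1}(e))$. If $V(e)<\eps_k$, it takes the opposite state.
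\end{itemize}
Let $\Psi$ be the law of $\omega$. The rules commute with lattice automorphisms, which gives part (a) of Theorem \ref{th:main}. Comparison with $\{e:V(e)<p\}$ gives part (c). Given the vertex labels, the edges are independent, and each is open with a probability in $(0,1)$. Averaging over the vertex labels shows that $\Psi$ has finite energy.

From now on $u_k$ means $u_k(e_0)$ for a fixed edge $e_0$ at the origin, and lines, zones and patterns refer to these centres.

\begin{lemma}\label{lem:generic}
Almost surely, the following hold for all large $k$.
\begin{enumerate}[\rm(a)]
\item Every edge $e$ in $[-L_{k+3},L_{k+3}]^2$ has $u_k(e)=u_k$ and $V(e)\ge\eps_k$.
\item Each coordinate of $u_k$ is at distance at least $H_k/k^2$ from $\frac12H_k\Z$, and at distance at least $L_k/k^2$ from $L_k\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=L_{k+3}$. The centres in (a) agree if the largest label $A_k$ in $[-M^2-M,M^2+M]^2$ is found in $[-M^2+M,M^2-M]^2$. This fails with probability $O(1/M)$. The condition on $V$ fails with probability $O(M^2\eps_k)=O(1/M)$. By (\ref{eq:residue}), part (b) fails with probability $O(k^{-2})$. Now apply Borel--Cantelli.
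\end{proof}

\subsection{Routes to infinity}

Fix a realization for which the conclusion of Lemma \ref{lem:generic} holds. Call the first horizontal $j$-line above the origin, and the first one below it, the \emph{near} $j$-lines. Let $x=m_j$ be the first vertical main $j$-line to the right of the origin, and put
\[
Q_j=[-2L_{j+1},2L_{j+1}]\times[-2H_j,2H_j].
\]
For all large $j$ we have $L_j/j^2\le m_j\le L_j$, as well as the following three facts.
\begin{enumerate}[(R1)]
\item The zone $D_{j+1}$ misses $[-2L_j,2L_j]^2$, so its horizontal strips miss $Q_j$. The wide horizontal strips of $D_j$ also miss $Q_j$.
\item An edge in $Q_j$ with an endpoint in $D_j$ has order $j$ or $j+1$, and it has the state prescribed by $\Phi_j$ or $\Phi_{j+1}$, respectively.
\item Both near $(j-1)$-lines are closest to the same horizontal $j$-line, which is a near one. Their distances to it lie strictly between $2r_j$ and $H_j/2-2r_j$.
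\end{enumerate}
Here (R1) and (R3) follow from Lemma \ref{lem:generic}(b), because $L_j/H_j$ and $H_{j+1}/L_j$ grow exponentially. For (R2), use Lemma \ref{lem:generic}(a) for all $k\ge j-1$, and note that $Q_j$ misses $D_k$ for all $k\ge j+2$ by (R1).

For large $k$ we define two \emph{routes of order $k$}, one for each near $k$-line. A route is made up of stages $k,k+1,k+2,\ldots$. Stage $k$ starts where the chosen line crosses the main line $x=m_k-L_k$, and it follows the road of order $k$ to the right until $x=m_{k+1}-H_{k+1}$. For $j>k$, stage $j$ starts at $x=m_j-H_j$ on a near $(j-1)$-line. By (R1) and (R3), this line carries a feeder of order $j$. The route follows the feeder to the right until it meets a ramp, follows the ramp to the road on a near $j$-line, and follows that road to the right until $x=m_{j+1}-H_{j+1}$. The route includes the whole of every gadget that it passes. A vertex where two stages meet is counted in the later one. By (R3), the two routes of order $k$ merge in stage $k+1$.

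A \emph{spur} in stage $j$ is an open self-avoiding path of $r_j$ edges with the following properties. It starts at a vertex of stage $j$, its \emph{root}, and is otherwise disjoint from the route. It never steps to the right. Its inner vertices have degree two in $\omega$. The last vertex of a spur is its \emph{tip}.

\begin{lemma}\label{lem:geometry}
For all large $k$, both routes of order $k$ are open in $\omega$, and the following hold.
\begin{enumerate}[\rm(a)]
\item Every open edge that touches a route without belonging to it is the first edge of a spur. The spurs of a route are disjoint except at their roots, and the roots lie outside the gadgets. Stage $j$ has $O(2^{5j})$ spurs, with an absolute implied constant.
\item For $j>k$, every root that precedes the stalk used in stage $j$ lies at least $r_j$ columns to the left of that stalk.
\item There is a rectangle $B_k\supset[-H_k/(2k^2),H_k/(2k^2)]^2$ such that each vertex on its boundary is either isolated in $\omega$ or on a route of order $k$.
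\end{enumerate}
\end{lemma}

\begin{proof}
Stage $j$ lies in $Q_j\cap D_j$, as do the spurs listed below. By (R2), only the patterns $\Phi_j$ and $\Phi_{j+1}$ need to be considered.

By (R1), the vertical system of order $j$ has no ramps in $Q_j$. Its feeders cross $Q_j$ without interruption, and by definition they lie outside the vertical strips of $D_j$. Next consider the edges of order $j+1$ in $Q_j$ with $-2L_j\le x\le m_{j+1}-H_{j+1}$. By (R1) they all come from narrow vertical strips of $D_{j+1}$. The open ones among them are exactly those on horizontal $j$-lines, which are feeders of order $j+1$, and those on vertical roads of order $j+1$. The road of order $j$ has no gadgets near these strips. So it passes through each of them as a straight open path, crossing one vertical road on the way. The feeder and ramp used in stage $j$ are away from $D_{j+1}$ by (R1). Thus the route is open, and the other open edges touching stage $j$ belong to the following structures.
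\begin{enumerate}[(i)]
\item Vertical roads of order $j$ or $j+1$, vertical feeders of order $j$, and unused stalks of order $j$, where they meet a horizontal part of the route.
\item The unused part of the staircase that the route enters, and the other feeders that end on the used part of it.
\item The road of order $j$ to the left of the point where the route joins it.
\end{enumerate}

Follow one of these for $r_j$ edges away from the route. In case (i), the rule for placing gadgets keeps all gadgets more than $r_j$ away from the meeting point, so the path is vertical. No other horizontal road or feeder is within distance $2r_j$ of that point. Staircases stay within $H_j/2$ of a vertical main line, so they meet neither vertical roads nor vertical feeders, and they meet a stalk only at its end. Hence the inner vertices have degree two.

In case (ii), the path runs inside a wide strip, where there are no vertical feeders, and it stays away from the roads. Feeders are $H_{j-1}>r_j$ apart, so the path along the staircase meets no further feeder. By (R3) it does not reach the end of the staircase.

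In case (iii), the path is straight and lies in a wide strip. It runs from $\xi=r_j$ to $\xi=2r_j$ if $j>k$, and from $\xi=0$ to $\xi=r_k$ if $j=k$, so nothing is attached to its inner vertices.

None of these paths steps to the right, and they are disjoint except at their roots. Their number is $O(L_{j+1}/H_{j-1})=O(2^{5j})$. This proves (a).

For (b), note that feeders have $\eta>2r_j$. The roots on the staircase, and all earlier roots, are therefore more than $2r_j$ to the left of $m_j$, while the stalk is at $m_j-r_j$.

For (c), let $B_k$ have its horizontal sides on the two near $k$-lines, and its vertical sides at $x=m_k-L_k+r_k-1$ and $x=m_k-r_k+1$. It contains the stated box by Lemma \ref{lem:generic}(b). By (R1) and (R2), all edges touching its boundary follow $\Phi_k$. Apart from the corners, the vertices on the vertical sides have $\xi=r_k-1$ and $\eta>0$. They are isolated, since ramps and feeders have $\xi\ge r_k$, the road on the main line has $\xi\le k$, and horizontal roads have no gadgets nearby. A non-isolated vertex on a horizontal side belongs to the road, and hence to a route.
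\end{proof}

The routes are infinite, so $\omega$ has an infinite cluster. By Lemma \ref{lem:geometry}(c), each infinite cluster meets a route of order $k$ for all large $k$. Since the two routes merge, the infinite cluster is unique. This completes part (b) of Theorem \ref{th:main}, and translation invariance gives $\Psi(0\leftrightarrow\infty)>0$.

\section{The speed along a route}\label{sect:route}

Fix $\beta>1$ and a route of large order $k$. Let $G$ be the graph consisting of this route and its spurs. In this section the walk moves on $G$ alone, so it is reflected at the tips. Here and in Section \ref{sect:sufficiency}, $C$ denotes constants that depend only on $\beta$.

\begin{prop}\label{prop:route}
The walk on $G$, started at any vertex of the route, satisfies $X_t/t\to v(\beta)$ a.s.
\end{prop}

Split the route into \emph{links}: each gadget is a link, and so is each edge of the route outside the gadgets. Number them in order, so that link $i$ leads from $z_{i-1}$ to $z_i$, and assign link $i$ to the stage of $z_i$. The numbers $x_i=x(z_i)$ are nondecreasing. Stage $j>k$ has at most $2L_{j+1}$ links, and they satisfy
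\begin{equation}\label{eq:position}
x_i\ge m_j-H_j\ge\frac{L_j}{2j^2}=\frac{2^jH_j}{2j^2},\qquad x_i-x_{i-1}\le2j.
\end{equation}
Let $\sigma_i$ be the hitting time of $z_i$, and put $\tau_i=\sigma_i-\sigma_{i-1}$. We consider only indices $i$ so large that link $i$ lies beyond both stage $k$ and the starting point. These $\tau_i$ are independent by the strong Markov property. Moreover, $\tau_i$ is distributed as the time to get from $z_{i-1}$ to $z_i$ in the finite graph $G_i$ formed by the first $i$ links and the spurs rooted at $z_0,\ldots,z_{i-1}$.

We need a crude bound on the fluctuations of these times and a precise result for their means.

\begin{lemma}\label{lem:second}
Uniformly over the links $i$ of stage $j$, we have $\E[\tau_i^2]\le2^{o(j^2)}$ as $j\to\infty$.
\end{lemma}

\begin{proof}
All vertices of $G_i$ have $x\le x_i$. By Lemma \ref{lem:geometry}(a), each column contains at most
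\[
N_j=C2^{5j}r_j=2^{o(j^2)}
\]
of them. From any $z\in G_i$, some self-avoiding path leads to $z_i$ without stepping left. Such a path has at most $N_j$ edges $e$ with a given value of $x(e)$, so
\begin{equation}\label{eq:resbound}
R(z,z_i)\le CN_j\beta^{-x(z)}.
\end{equation}
By (\ref{eq:green}), the walk from $z$ therefore spends expected time at most $CN_j^2\beta^{-(x(z)-x)^+}$ in column $x$ before it hits $z_i$. Summing over $x\le x_i$ gives
\[
\E_z[\sigma_i]\le CN_j^2\,(1+x_i-x(z)).
\]
Since $\tau^2\le2\sum_{s=0}^{\tau-1}(\tau-s)$ for every integer $\tau\ge0$, the Markov property gives
\[
\E[\tau_i^2]\le CN_j^4\sum_{x\le x_i}\beta^{-(x_{i-1}-x)^+}(1+x_i-x)\le Cj^2N_j^4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mean}
As $i\to\infty$, we have $\E[\sigma_i]/x_i\to1/v(\beta)$.
\end{lemma}

\begin{proof}
Consider link $i$ in stage $j$. By (\ref{eq:attach}),
\begin{equation}\label{eq:linkmean}
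\E[\tau_i]=t_i+R_iM_i,
\end{equation}
where $t_i$ is the mean crossing time of the link on its own, $R_i$ is its resistance, and $M_i$ is the mass of the rest of $G_i$. The edges with $x(e)\le x_{i-1}-r_j$ have mass at most $CN_j\beta^{x_{i-1}-r_j}$. By (\ref{eq:resbound}), their contribution to (\ref{eq:linkmean}) is at most
\begin{equation}\label{eq:far}
CN_j^2\beta^{-r_j},
\end{equation}
which tends to $0$ as $j\to\infty$.

Mark the columns that contain the root of a spur, and also the vertical $(j-1)$-lines, $j$-lines and $(j+1)$-lines. The links of stage $j$ fall into three classes.

The first class consists of the links with $z_i$ within distance $10r_{j+1}$ of a marked column. Only $O(2^{5j})$ marked columns are involved, so there are at most $2^{o(j^2)}$ such links. By Lemma \ref{lem:second}, their total mean time is at most $2^{o(j^2)}$, which is less than $H_j$ for large $j$.

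The second class consists of the remaining links with $x_i<m_j$. These are single edges of the feeder or the staircase, and there are at most $2H_j$ of them. For such a link, $G_i$ has at most two vertices in each column from $x_{i-1}-r_j$ to $x_i$. Hence (\ref{eq:linkmean}) and (\ref{eq:far}) give $\E[\tau_i]\le C$.

We call all other links \emph{regular}. A regular link lies on the road of order $j$, more than $8r_{j+1}$ away from the vertical $(j-1)$-lines, the vertical $j$-lines and the vertical strips of $D_{j+1}$. It is therefore a copy of $\Gamma_j$, and in the $r_j$ preceding columns $G_i$ agrees with the periodic chain of such copies. The bound (\ref{eq:far}) applies also to the distant part of that chain. Comparing (\ref{eq:linkmean}) with (\ref{eq:slowness}), we get
\[
\bigl|\E[\tau_i]-(x_i-x_{i-1})f_{\Gamma_j}(\beta)\bigr|\le CN_j^2\beta^{-r_j}.
\]
By (\ref{eq:gadgets}), the ratio $\E[\tau_i]/(x_i-x_{i-1})$ tends to $1/v(\beta)$ along the regular links.

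The links of the first two classes in all stages up to $j$ have total mean time $O(H_j)$. Their total width is also $O(H_j)$, since the time to cross a link is at least its width. By (\ref{eq:position}), $H_j=o(x_i)$ for $i$ in stage $j$. So these links are negligible in both $\E[\sigma_i]$ and $x_i$, and summing over the regular links proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:route}]
By Lemma \ref{lem:second} and (\ref{eq:position}), stage $j$ contributes at most
\[
2L_{j+1}\cdot2^{o(j^2)}\cdot\frac{4j^4}{L_j^2}=2^{-j^2+o(j^2)}
\]
to the series $\sum_i\mathrm{Var}(\tau_i)/x_i^2$. The series thus converges, and Kolmogorov's criterion for the strong law gives $(\sigma_i-\E[\sigma_i])/x_i\to0$ a.s. By Lemma \ref{lem:mean},
\[
\sigma_i/x_i\to1/v(\beta)\quad\text{a.s.}
\]
Also $x_{i+1}/x_i\to1$ by (\ref{eq:position}). For $\sigma_i\le t<\sigma_{i+1}$ we have
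\[
x_i-\tau_{i+1}\le X_t\le x_{i+1}.
\]
If $v(\beta)>0$, then $\sigma_{i+1}/\sigma_i\to1$, and these bounds give $X_t/t\to v(\beta)$. If $v(\beta)=0$, the upper bound gives $\limsup X_t/t\le0$, and (\ref{eq:nonneg}) completes the proof.
\end{proof}

\section{Main construction: the prescribed speed}\label{sect:sufficiency}

The walk in $\omega$ differs from the walk on $G$ only in that it can leave $G$ at a tip. The spurs are so long compared with their number that this is unlikely.

\begin{lemma}\label{lem:tips}
Start the walk on $G$ at any vertex of a route of order $k$. The probability that it ever visits a tip is at most
\[
\theta_k=C\sum_{j\ge k}\frac{j\,2^{5j}}{j^j},
\]
which tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $z$ be the root of a spur in stage $j$. Follow the route from $z$ to infinity along a self-avoiding path that never steps left. Column $x(z)+s$ belongs to a stage with index at most $j+s$. So, apart from stalks, the path has at most $2(j+s)+1$ edges with $x(e)=x(z)+s$. Using Lemma \ref{lem:geometry}(b) for the stalks, we get
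\[
R(z,\infty)\le\beta^{-x(z)}\Bigl(\sum_{s\ge0}(2j+2s+1)\beta^{-s}+\sum_{i\ge1}r_i\beta^{-r_i}\Bigr)\le Cj\beta^{-x(z)}.
\]
The spur never steps right, so its resistance $R_{\rm spur}$ is at least $r_j\beta^{-x(z)}$.

The expected number of visits to $z$ is at most $\pi(z)R(z,\infty)$. At each visit, the walk goes on to the tip before returning to $z$ with probability $1/(\pi(z)R_{\rm spur})$. The tip is therefore visited with probability at most $R(z,\infty)/R_{\rm spur}\le Cj/r_j$. Now sum over the spurs, using Lemma \ref{lem:geometry}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, existence]
Properties (a)--(c) were verified in Section \ref{sect:main}, so it remains to find the speed. Fix a realization as in Lemma \ref{lem:generic}, a bias $\beta>1$, and a starting point in the infinite cluster. For large $k$ the starting point lies inside $B_k$. The walk is an irreducible Markov chain on an infinite set, so it a.s.\ leaves $B_k$. By Lemma \ref{lem:geometry}(c), it then visits a route of order $k$.

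Every vertex of the corresponding graph $G$, other than a tip, has the same incident edges in $G$ as in $\omega$. From its first visit to a route, the walk can therefore be coupled with the walk on $G$ so that the two agree until a tip is reached. By Proposition \ref{prop:route} and Lemma \ref{lem:tips}, we have $X_t/t\to v(\beta)$ with probability at least $1-\theta_k$. Let $k\to\infty$.
\end{proof}

Note that the exceptional null set of configurations in this proof does not depend on $\beta$.

\section{Restrictions on the speed}\label{sect:necessity}

We use the following result of \citet[Corollary 5]{V}. Consider the random walk on an infinite connected weighted graph, and let $W_n$ be the total weight of the edges at graph distance $n$ from the starting point. If $\limsup_nW_n^{1/n}\le\lambda$, where $\lambda\ge1$, then the graph distance $|Z_t|$ from the starting point satisfies
\begin{equation}\label{eq:virag}
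\limsup_{t\to\infty}\frac{|Z_t|}t\le\frac{\lambda-1}{\lambda+1}\quad\text{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}, necessity]
Let $\Psi$ have speed function $v$. In any infinite cluster containing the origin, $W_n=O(n^2\beta^n)$ and $X_t\le|Z_t|$. Hence (\ref{eq:virag}) with $\lambda=\beta$, together with (\ref{eq:nonneg}), gives (\ref{eq:bounds}).

Put $v_t(\beta)=\mathbb{E}_{\Psi,\beta}[X_t/t\mid0\leftrightarrow\infty]$. The first $t$ steps of the walk depend on only finitely many edges, and the transition probabilities are continuous in $\beta$. So $v_t$ is continuous. Since $|X_t/t|\le1$, bounded convergence gives $v_t\to v$ pointwise.
\end{proof}

This argument works in every dimension. Since independent copies of $\Psi$ can be placed in parallel coordinate planes, the first sentence of Theorem \ref{th:main} holds on $\Z^d$ for all $d\ge2$.

\begin{proof}[Proof of Corollary \ref{cor:sets}]
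If continuous functions $v_n$ converge pointwise to $v$, then
\[
\{v>0\}=\bigcup_{m\ge1}\bigcap_{n\ge m}\{v_n\ge1/m\}
\]
is an $F_\sigma$ set. Applying this to $v$ and to $\frac{\beta-1}{\beta+1}-v$ shows that the conditions in (a) and (b) are necessary.

Conversely, let $B$ be the union of closed sets $F_1\subset F_2\subset\cdots$. The indicator of a closed set is a pointwise limit of continuous $[0,1]$-valued functions. Hence
\[
v(\beta)=\frac{\beta-1}{\beta+1}\sum_{m\ge1}2^{-m}\mathbf 1_{F_m}(\beta)
\]
is of Baire class one. It satisfies (\ref{eq:bounds}) and is positive exactly on $B$, which proves (a). Suppose that the complement of $B$ is also a union of closed sets $F_1'\subset F_2'\subset\cdots$. Continuous functions equal to $1$ on $F_n$ and to $0$ on $F_n'$ converge pointwise to $\mathbf 1_B$. So Theorem \ref{th:main} applies to $\frac{\beta-1}{\beta+1}\mathbf 1_B$, which proves (b).
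\end{proof}

The last proof adapts the dead-end argument that gives zero speed in the i.i.d.\ case; see \citet{BGP}.

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
For $x\ge1$, let $U(x)\le\infty$ be the time of the first visit to column $x$. Condition on $U(x)<\infty$ and on the path up to that time, and let $z=Z_{U(x)}$. The probability of this path depends only on edges with an endpoint to the left of column $x$. So any prescribed states of $m$ other edges have conditional probability at least $\eps^m$.

Fix $n\ge1$. With conditional probability at least $\eps^{3n+3}$, there is a dead end of depth $n$ at $z$. By this we mean that the $n$ horizontal edges to the right of $z$ are open, while the next horizontal edge and all vertical edges at the $n+1$ vertices involved are closed. In that case the walk reaches the far end before moving to the left of $z$ with probability
\[
\Bigl(1+\sum_{s=1}^n\beta^{-s}\Bigr)^{-1}\ge\frac{\beta-1}\beta.
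\]
An excursion from the far end reaches $z$ with probability at most $\beta^{1-n}$. So with probability at least $1/2$, none of the first $\lfloor\beta^{n-1}/2\rfloor$ excursions does, and then $U(x+n+1)\ge\beta^{n-1}$. With $c=\eps^3(\beta-1)/(2\beta)$, it follows that
\[
\Pb_{\Psi,\beta}\bigl[U(x+n+1)<\beta^{n-1}\bigr]\le(1-c\eps^{3n})\,\Pb_{\Psi,\beta}\bigl[U(x)<\beta^{n-1}\bigr].
\]

Choose $\alpha\in(\eps^{-3},\beta)$ and put $y_n=1+\lceil\alpha^n\rceil(n+1)$. Iterating the last inequality gives
\[
\Pb_{\Psi,\beta}\bigl[U(y_n)<\beta^{n-1}\bigr]\le\exp\bigl(-c(\alpha\eps^3)^n\bigr),
\]
which is summable in $n$. Hence a.s., for all large $n$ and all $t\in[\beta^{n-2},\beta^{n-1})$, we have $X_t/t\le y_n\beta^{2-n}$. This bound tends to $0$, and (\ref{eq:nonneg}) gives $X_t/t\to0$.
\end{proof}

\end{document}
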